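\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\mn}{{\mu\nu}}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Energy-momentum complexes for arbitrary metrics in $f(R)$ and
$f(\mathrm{Riemann})$ theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau-Lifshitz prescription asks for a conserved complex that reduces to
the matter tensor in locally inertial coordinates. In $f(R)$ gravity this has
been achieved only at constant scalar curvature. We settle the general case.
For every $f$ we give a symmetric complex, valid for all metrics, whose
pseudotensor vanishes at the origin of Riemann normal coordinates. We prove that
no local complex of any differential order has this property in all locally
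inertial coordinates unless $f$ is affine. We then treat every Lagrangian
polynomial in the Riemann tensor, in any dimension $n\ge3$, and find necessary
and sufficient conditions for the prescription to succeed, with and without
symmetry of the complex. It succeeds for infinitely many theories outside the
Lovelock class, including all $R+f(\cG)$ models smooth at zero Gauss-Bonnet
invariant.
\end{abstract}
\maketitle

\section{Introduction}

Since the early days of General Relativity (GR), the energy and momentum of the
gravitational field have been described by pseudotensors. Many prescriptions
exist, and they correspond to different Hamiltonian boundary terms
\cite{nester}. Those of Landau and Lifshitz \cite{ll} and of Weinberg
\cite{weinberg} have two attractive features. They are symmetric, so they also
give a conserved angular momentum. They also respect the equivalence principle,
in that the gravitational contribution vanishes at any point where the
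coordinates are locally inertial. Landau and Lifshitz derive their complex from
this requirement.

Multam\"aki, Putaja, Vagenas and Vilja \cite{mpvv} carried the prescription over
to $f(R)$ gravity. They wrote the field equations in locally inertial
coordinates as a divergence plus the term $\frac12(Rf'-f)g^\mn$. They could
absorb this term when $R$ is constant, at the price of an explicit dependence on
the coordinates and of the symmetry of the complex. The general case, and the
analogue of Weinberg's formulation, were left open. Their formula has since been
applied to further constant curvature solutions \cite{sharif}.

Conservation laws for arbitrary metrics are known if the requirement on the
pseudotensor is dropped. They exist in Lagrangian metric theories quite
generally \cite{lln}, and a superpotential is available for any covariant action
\cite{ilin}. Canonical pseudotensors for $f(R)$ and higher order theories were
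obtained in \cite{cct,ccl}, and superpotentials for Lovelock gravity in
\cite{katz,petrov}. The closest result is that of N\"af and Jetzer \cite{naf},
who adapted Nutku's Brans-Dicke complex \cite{nutku} to quadratic $f(R)$ gravity.
Their complex is symmetric, but its pseudotensor retains gradient and potential
terms of the scalaron where the connection vanishes. Ort\'{\i}n \cite{ortin}
studied a different form of the equivalence principle, the universality of the
self-coupling of gravity, and found that it holds in all higher order theories.
To our knowledge it has not been determined in which theories the
Landau-Lifshitz requirement itself can be met.

Here we answer this question for $f(R)$ gravity and for all Lagrangians
polynomial in the Riemann tensor. There are three levels. A symmetric complex
whose pseudotensor vanishes at the origin of normal coordinates always exists.
Vanishing in all locally inertial coordinates is possible exactly when the
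Lagrangian is affine on the curvature tensors of flat, totally geodesic slices.
This excludes every nonlinear $f(R)$. Symmetry then imposes at most $n-1$ further
conditions, which we also determine.

The paper is organized as follows. Sections II and III contain the field
equations and the definitions, and Section IV introduces a family of test
metrics. We treat $f(R)$ gravity in Section V and general curvature Lagrangians
in Section VI. Section VII applies the results to specific metrics and models,
and Section VIII gives our conclusions.

\section{$f(R)$ and $f(\mathrm{Riemann})$ gravity formalism}

We work in dimension $n\ge3$, with signature $(-,+,\dots,+)$,
$R^\mu{}_{\nu\alpha\beta}=\pa_\alpha\Gamma^\mu_{\beta\nu}-\cdots$ and
$\kappa^2=8\pi G$. The indices $i,j,k,l$ on tensors are spatial. The action is
\begin{equation}
S=\frac1{2\kappa^2}\int d^nx\,\sqrt{-g}\,L+S_m ,
\end{equation}
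where $L$ is a scalar function of the Riemann tensor. Parity-odd terms are
allowed. Let $P^{abcd}=\pa L/\pa R_{abcd}$, taken with the symmetries of the
Riemann tensor. The field equations are \cite{paddy}
\begin{equation}\label{field}
\kappa^2T^\mn=R^\mu{}_{\beta\rho\sigma}P^{\nu\beta\rho\sigma}
-\tfrac12g^\mn L+2\nabla_\alpha\nabla_\beta P^{\mu\alpha\nu\beta}.
\end{equation}
For $L=f(R)$, with $f$ smooth on an open interval, they become
\begin{equation}\label{fieldf}
\kappa^2T^\mn=FG^\mn+(g^\mn\Box-\nabla^\mu\nabla^\nu)F+Ug^\mn,
\qquad F=f',\quad U=\tfrac12(Rf'-f).
\end{equation}
As in \cite{ll,mpvv}, we use these equations to regard $T^\mn$ as an expression
in the metric.

\section{Energy-momentum complexes and inertial coordinates}

A \emph{local expression} is a smooth function of $x$, of $g_\mn$ and of finitely
many derivatives of $g_\mn$. An \emph{energy-momentum complex} (EMC) is a local
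expression $\tau^\mn$ with $\pa_\nu\tau^\mn=0$ identically. Its
\emph{pseudotensor} (EMPT) $t^\mn$ is defined by
\begin{equation}
\tau^\mn=(-g)(T^\mn+t^\mn).
\end{equation}
An EMC is \emph{Poincar\'e covariant} if it has no explicit dependence on $x$ and
is a tensor under the connected Lorentz group.

Put $h_\mn=g_\mn-\eta_\mn$, and move the indices of $h$ with $\eta$. A point is
\emph{inertial} for a coordinate system if $h=0$ and $\pa h=0$ there. We write
$A\doteq B$ if two local expressions agree at all inertial points. An inertial
point is \emph{normal} if in addition
\begin{equation}\label{normal}
\pa_\alpha\pa_\beta h_\mn=-\tfrac13(R_{\mu\alpha\nu\beta}+R_{\mu\beta\nu\alpha}),
\end{equation}
as at the origin of Riemann normal coordinates. We call an EMC \emph{inertial} if
$t^\mn\doteq0$, and \emph{normal} if $t^\mn=0$ at all normal points. The
Landau-Lifshitz and Weinberg complexes of GR are inertial.

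If $H^{\mu\alpha\nu\beta}$ is antisymmetric in each pair and symmetric under
exchange of the pairs, then $\pa_\alpha\pa_\beta H^{\mu\alpha\nu\beta}$ is
symmetric and conserved. We abbreviate it to $\pa\pa H$. Examples are the
products of symmetric arrays
\[
(A\circ B)^{\mu\alpha\nu\beta}=A^\mn B^{\alpha\beta}+A^{\alpha\beta}B^\mn
-A^{\mu\beta}B^{\alpha\nu}-A^{\alpha\nu}B^{\mu\beta}.
\]
For a tensor $Q$ with these symmetries,
\[
\pa_\beta[(-g)Q^{\mu\alpha\nu\beta}]=(-g)\big[\nabla_\beta Q^{\mu\alpha\nu\beta}
+\Gamma^\sigma_{\sigma\beta}Q^{\mu\alpha\nu\beta}
-\Gamma^\alpha_{\beta\sigma}Q^{\mu\sigma\nu\beta}
-\Gamma^\mu_{\beta\sigma}Q^{\sigma\alpha\nu\beta}\big].
\]
On applying $\pa_\alpha$ at an inertial point, the first two connection terms
combine into the Ricci tensor and the last gives the Riemann tensor:
\begin{equation}\label{master}
\pa\pa[(-g)Q]^\mn\doteq\nabla_\alpha\nabla_\beta Q^{\mu\alpha\nu\beta}
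-R_{\alpha\beta}Q^{\mu\alpha\nu\beta}
+\tfrac12R^\mu{}_{\beta\rho\sigma}Q^{\nu\beta\rho\sigma}.
\end{equation}
With $\gd^\mn=\sqrt{-g}\,g^\mn$, the choice $Q=g\circ g$ gives
$\pa\pa(\gd\circ\gd)^\mn\doteq4G^\mn$. The Landau-Lifshitz EMC of GR is
$\tau_{LL}=\pa\pa(\gd\circ\gd)/4\kappa^2$.

\section{Metrics with a flat slice}

In a neighbourhood of the origin, consider the metrics
\begin{equation}\label{slice}
ds^2=-(dx^0)^2+\big[\delta_{ij}-(x^0)^2A_{ij}(x)\big]dx^idx^j ,
\end{equation}
with $A_{ij}$ arbitrary and smooth. The slice $\Sigma=\{x^0=0\}$ is flat and
totally geodesic, and \emph{all} of its points are inertial. Write
\begin{equation}
E_{ij}=R_{0i0j},\qquad C_{ijk}=R_{ijk0}.
\end{equation}
On $\Sigma$ we have $E_{ij}=A_{ij}$, $C_{ijk}=0$ and $R_{ijkl}=0$. Hence
\begin{equation}\label{ricci}
R^\mu{}_\nu=-\mathrm{diag}(\tr E,E),\qquad R=-2\tr E,\qquad G^{00}=0 .
\end{equation}

Suppose that two metrics of the form (\ref{slice}) agree outside a compact subset
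of the chart, and let $\delta$ denote the difference of a quantity between them.
For any EMC, $\delta\tau^\mn$ has compact support and zero divergence. Gauss'
theorem on $x^0<0$ gives
\begin{equation}\label{flux}
\int_\Sigma\delta\tau^{00}\,d^{n-1}x=0 .
\end{equation}
This holds whatever the differential order of $\tau^\mn$, and also when it
depends explicitly on $x$.

\section{EMPT in $f(R)$ theories of gravity}

\subsection{A complex for arbitrary scalar curvature}

We first deal with the derivatives of $F$. Since $\pa\gd\doteq0$,
Eq.~(\ref{master}) gives
\begin{equation}\label{firstpart}
\pa\pa\big[\tfrac14F(\gd\circ\gd+\eta\circ\eta)\big]^\mn
\doteq FG^\mn+(g^\mn\Box-\nabla^\mu\nabla^\nu)F .
\end{equation}
The term $\eta\circ\eta$ is what makes the relative coefficient agree with
Eq.~(\ref{fieldf}). Only $Ug^\mn$ remains.

At a normal point, Eq.~(\ref{normal}) gives
\[
\Box h_\mn=\pa_\mu\pa_\nu h=-\tfrac23R_\mn,\qquad
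\pa_\mu\pa^\alpha h_{\alpha\nu}=\tfrac13R_\mn ,
\]
where the derivatives are flat ones and $h=h^\alpha{}_\alpha$. For any symmetric
$\chi$,
\[
\pa\pa(\eta\circ\chi)^\mn=\eta^\mn\pa_\alpha\pa_\beta\chi^{\alpha\beta}
+\Box\chi^\mn-2\pa^{(\mu}\pa_\alpha\chi^{\nu)\alpha}.
\]
This equals $\frac13R\eta^\mn-\frac43R^\mn$ for $\chi^\mn=h^\mn$, and
$-\frac43R\eta^\mn+\frac43R^\mn$ for $\chi^\mn=h\eta^\mn$. Therefore, at a normal
point,
\begin{equation}\label{chi}
\pa\pa(\eta\circ\chi)^\mn=-R\,\eta^\mn\qquad\text{for}\quad
\chi^\mn=h^\mn+h\,\eta^\mn .
\end{equation}

Let $U_0=U(0)$ if $0$ lies in the domain of $f$, and let $U_0$ be any constant
otherwise. Then $\psi=(U-U_0)/R$ is smooth. With $\chi$ as in Eq.~(\ref{chi}),
define
\begin{equation}\label{emc}
\boxed{\;\kappa^2\tau^\mn=\pa_\alpha\pa_\beta
\Big[\tfrac14F(\gd\circ\gd+\eta\circ\eta)-\psi\,\eta\circ\chi
\Big]^{\mu\alpha\nu\beta}+U_0\,\eta^\mn .\;}
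\end{equation}
The terms in which $\psi$ is differentiated contain $h$ or $\pa h$, so they
vanish at inertial points. By Eqs.~(\ref{fieldf}), (\ref{firstpart}) and
(\ref{chi}), $\tau^\mn=T^\mn$ at every normal point. If $f$ is affine, then $U$
is constant. The choice $U_0=U$ then gives $\psi=0$, and the complex is inertial.

\subsection{The obstruction in general inertial coordinates}

On the slice of Section IV, Eq.~(\ref{fieldf}) reads
$\kappa^2T^{00}=-\Delta F-U$, with $\Delta$ the flat Laplacian. The Laplacian
drops out of Eq.~(\ref{flux}), so \emph{every} EMPT satisfies
\begin{equation}\label{energy}
\int_\Sigma\delta t^{00}\,d^{n-1}x
=\frac1{\kappa^2}\int_\Sigma\delta U\,d^{n-1}x .
\end{equation}
For example, if $f=R+\alpha R^2$ and we compare with flat space, the right hand
side is $(\alpha/2\kappa^2)\int_\Sigma R^2$.

If the EMC is inertial, the left hand side vanishes. Take $A_{ij}$ constant, with
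any value of $R$ on $\Sigma$ in the domain of $f$. Compare it with
$A_{ij}+\epsilon\varphi\,\delta_{ij}$, where $\varphi\ge0$ is a bump function. To
first order in $\epsilon$, Eq.~(\ref{energy}) gives $U'(R)=\frac12Rf''(R)=0$.
Hence $f''=0$ throughout, and we have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For every smooth $f$,
Eq.~(\ref{emc}) defines a symmetric, Poincar\'e covariant, normal EMC, valid for
all metrics. An inertial EMC exists if and only if $f$ is affine.}
\medskip

Two natural ways around the obstruction also fail. First, one might ask only for
$\tau^\mn\doteq w(R)T^\mn$ with a nonvanishing weight, as in the normalization of
\cite{nutku,naf}. Equation (\ref{flux}) then makes
$\int_\Sigma(w'f''|\nabla R|^2-wU)$ stationary at every function $R$ on $\Sigma$.
The coefficient of $\Delta R$ in its Euler-Lagrange equation gives $w'f''=0$, and
the remainder gives $(wU)'=0$. Where $f''\ne0$ we again find $U'=0$, a
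contradiction.

Second, one might admit only matter that obeys the dominant energy condition.
For $A_{ij}=a(x)\delta_{ij}$, the value and the first two derivatives of $R$ at
the origin can be prescribed freely through $a$. Choose a value with $Rf''\ne0$.
The map $X^\mn\mapsto g^\mn X^\alpha{}_\alpha-X^\mn$ is invertible, so $T^\mn$ at
the origin can be given any value. Choose one that satisfies the energy condition
strictly. The condition then holds near the origin, also after the perturbation
above with small $\epsilon$. The same variation again yields $Rf''=0$.

\section{EMPT in $f(\mathrm{Riemann})$ theories of gravity}

\subsection{Reduction to an algebraic problem}

Let $L$ be a polynomial in the Riemann tensor, and put
$\kappa^2\tau_0=2\,\pa\pa[(-g)P]$. This is a symmetric EMC. Equations
(\ref{field}) and (\ref{master}) give
\begin{equation}\label{theta}
\kappa^2T^\mn\doteq\kappa^2\tau_0^\mn+\Theta^\mn,\qquad
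\Theta^\mn=2P^{\mu\alpha\nu\beta}R_{\alpha\beta}-\tfrac12g^\mn L .
\end{equation}
The problem is therefore to find a conserved
$\sigma^\mn=\kappa^2(\tau^\mn-\tau_0^\mn)$ that equals $\Theta^\mn$ at inertial,
or at normal, points. A constant term in $L$ is accounted for by a constant
multiple of $\eta^\mn$, so we assume $L(0)=0$.

Let $\ell(E,C)$ be the restriction of $L$ to curvature tensors with
$R_{ijkl}=0$. For these tensors $R_{ij}=-E_{ij}$ and
$E\cdot\pa_E\ell=4P^{0i0j}E_{ij}$, so that
\begin{equation}\label{theta00}
\Theta^{00}=-\tfrac12(E\cdot\pa_E-1)\,\ell .
\end{equation}
This Legendre transform in $E$ is familiar from the Hamiltonian formulation of
such theories \cite{dssy}. If also $C=0$, then
$\Theta^{0i}=-2P^{0jik}E_{jk}$. An infinitesimal boost $v$ changes such a
curvature tensor only by $\delta R_{0jik}=v_iE_{jk}-v_kE_{ji}$. Invariance of $L$
therefore gives
\begin{equation}\label{theta0i}
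\Theta^{0i}=0\qquad\text{when }C=0,\ R_{ijkl}=0 .
\end{equation}

For a spatial covector $u$ and a spatial symmetric tensor $S$, put
$(u\wedge S)_{ijk}=u_iS_{jk}-u_jS_{ik}$. Our criteria involve
$\ell_0(E)=\ell(E,0)$ and the antisymmetrized derivatives
\begin{equation}\label{ellb}
\ell_b(E;u_1,\dots,u_b;S_1,\dots,S_b)=\sum_\pi\sgn\pi\;
\frac{\pa^b}{\pa\epsilon_1\cdots\pa\epsilon_b}\,
\ell\Big(E,\sum_{k=1}^b\epsilon_k\,u_{\pi(k)}\wedge S_k\Big)\Big|_{\epsilon=0},
\end{equation}
where $\pi$ runs over the permutations of $1,\dots,b$. They vanish for $b>n-1$.

We use the standard symbol calculus for differential polynomials \cite{gd}. Given
a local expression without explicit $x$, insert
$h=\sum_{i=1}^m\epsilon_iS_ie^{p_i\cdot x}$ and take the Taylor coefficient of
$\epsilon_1\cdots\epsilon_m$ at $x=0$. This $m$th \emph{symbol} is polynomial in
the covectors $p_i$, linear in each symmetric tensor $S_i$, and invariant under
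permutations of the pairs $(p_i,S_i)$. Every such function is the symbol of a
differential polynomial of degree $m$. A derivative $\pa_\alpha$ multiplies the
symbol by $K_\alpha$, where $K=p_1+\dots+p_m$. If an expression vanishes at
inertial points, each monomial of its symbols has degree at most one in some
$p_i$. For differential polynomials the converse also holds.

At an inertial point the curvature is linear in $\pa\pa h$, with symbol
\begin{equation}
\rho(p,S)_{abcd}=\tfrac12(p_bp_cS_{ad}+p_ap_dS_{bc}-p_ap_cS_{bd}-p_bp_dS_{ac}).
\end{equation}
Let $\Theta_m$ be the part of $\Theta$ of degree $m$ in the curvature. At
inertial points its symbol $\theta^\mn$ is, up to a factor, the polarization of
$\Theta_m$ evaluated on $\rho(p_1,S_1),\dots,\rho(p_m,S_m)$. It is quadratic in
each $p_i$. It is enough to construct $\sigma$ for each $\Theta_m$ separately.

\subsection{Two algebraic lemmas}

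Let $\mathcal A$ be the ring of polynomials in the components of the covectors
$y,p_1,\dots,p_m$. Write $(z\wedge z')_{ab}=z_az'_b-z_bz'_a$. Let $J$ be the ideal
generated by the products $(z\wedge z')_{ab}(z\wedge z')_{cd}$, where $z$ and $z'$
are linear combinations of these covectors.

Under $GL(n)\times GL(m+1)$, Cauchy's formula decomposes $\mathcal A$ into
irreducible modules $\mathcal A_\lambda$, one for each Young diagram $\lambda$
with at most $\min(n,m+1)$ rows \cite{fh}. The generators of $J$ span
$\mathcal A_{(2,2)}$. By a theorem of De Concini, Eisenbud and Procesi
\cite{dep}, the ideal generated by $\mathcal A_\mu$ is the sum of the
$\mathcal A_\lambda$ with $\lambda\supseteq\mu$. Thus $J$ is the sum of the
$\mathcal A_\lambda$ for which $\lambda$ is \emph{not a hook} $(a,1^b)$.

\medskip\noindent\textbf{Lemma 1.} \emph{An element of $J$ that is homogeneous
quadratic in $y$ is a sum of terms $(y\wedge q)_{ab}(y\wedge q)_{cd}\,w$, where
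$q$ is a linear combination of the $p_i$ and $w$ is a polynomial in the $p_i$.}

\medskip\noindent\emph{Proof.} Let $N$ be the set of such sums. For linear
combinations $p,q$ of the $p_i$, put $Y=y\wedge q$, $W=y\wedge p$ and
$Z=p\wedge q$. By polarization, $Y_{ab}W_{cd}+W_{ab}Y_{cd}\in N$.

In a generator of $J$ we may take $z=cy+p$ and $z'=q$. Hence $J$ is generated by
products of the forms $YY$, $YZ+ZY$ and $ZZ$. It remains to show that
$y(YZ+ZY)$ and $yyZZ$ belong to $N$.

Let $D_{abc}$ be the $3\times3$ minor with rows $y,p,q$ and columns $a,b,c$.
Expansion along the first column gives
\[
y_aZ_{bc}=D_{abc}+B_{abc},\qquad B_{abc}=p_aY_{bc}-q_aW_{bc}.
\]
Expansion along the row $p$ writes $D$ in terms of $Y$, and expansion along the
row $q$ writes it in terms of $W$. So the products $DY$, $DW$, $DB$ and $DD$ all
lie in $N$. Modulo $N$ we obtain
\begin{align*}
y_a(Y_{bc}Z_{de}+Z_{bc}Y_{de})&\equiv
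2p_aY_{bc}Y_{de}-q_a(Y_{bc}W_{de}+W_{bc}Y_{de}),\\
y_ay_bZ_{cd}Z_{ef}&\equiv\tfrac12(B_{acd}B_{bef}+B_{bcd}B_{aef})\\
&=p_ap_bY_{cd}Y_{ef}+q_aq_bW_{cd}W_{ef}
-p_{(a}q_{b)}(Y_{cd}W_{ef}+W_{cd}Y_{ef}).
\end{align*}
Both right hand sides lie in $N$. \hfill$\Box$

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\theta\in\mathcal A$ be homogeneous
quadratic in each of $y,p_1,\dots,p_m$. Then $\theta\in J$ if and only if
\begin{equation}\label{hook}
\theta_I:=\sum_\pi\sgn\pi\,(u_{\pi(1)}\cdot\pa_{p_{i_1}})\cdots
(u_{\pi(b)}\cdot\pa_{p_{i_b}})\,\theta\,\Big|_{y=p_1=\dots=p_m=\xi}=0
\end{equation}
for every subset $I=\{i_1,\dots,i_b\}$ of $\{1,\dots,m\}$, including the empty
one, and for all covectors $\xi,u_1,\dots,u_b$.}

\medskip\noindent\emph{Proof.} Put $d=2m+2$. The map $\theta\mapsto\theta_I$ is
$GL(n)$ equivariant, with values in $\mathrm{Sym}^{d-b}\otimes\Lambda^b$. By
Pieri's rule this module contains only hooks, so the map annihilates $J$.

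Conversely, assume Eq.~(\ref{hook}) and put $p_0=y$. Differentiate $\theta_I=0$
with respect to $\xi$ along $u_0$, and antisymmetrize in $u_0,\dots,u_b$. Terms
with two derivatives on the same $p_i$ cancel. What remains is
$\sum_{j\notin I}\pm\theta_{I\cup\{j\}}=0$, with $0\le j\le m$. Hence
$\theta_{I\cup\{0\}}=0$ as well.

Now regard $\theta$ as a tensor with $d$ indices, symmetric in each of $m+1$
pairs. We have shown that it annihilates every permutation of
$\xi^{\otimes(d-b)}\otimes(u_1\wedge\dots\wedge u_b)$. (If two of the $u$'s fall
in the same pair, the contraction vanishes by symmetry.) The span of these
tensors is invariant under $GL(n)$ and under permutations. For $b<\min(n,d)$ it
contains a module of shape $(d-b,1^b)$, and so by Schur-Weyl duality \cite{fh} it
contains the whole isotypic component. Thus $\theta$ has no hook component, and
$\theta\in J$. \hfill$\Box$

\subsection{Normal complexes}

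At a normal point, define a linear functional $\mathcal T$ on quartic polynomials
in two covectors $p,s$ by $\mathcal T[p_ap_bs_cs_d]=\pa_a\pa_bh_{cd}$, with
$\mathcal T=0$ in all other bidegrees. By Eq.~(\ref{normal}), $\pa_a\pa_bh_{cd}$
vanishes when symmetrized over any three indices. So $\mathcal T$ annihilates the
images of $p\cdot\pa_s$ and $s\cdot\pa_p$. It is therefore invariant under
$SL(2)$ substitutions of $(p,s)$. Moreover,
\[
y_\mu y_\nu R_{abcd}=-\tfrac12\,\mathcal T
\big[y_\mu y_\nu(p\wedge s)_{ab}(p\wedge s)_{cd}\big].
\]

By Lemma 1, the argument is a sum of terms $(y\wedge q)(y\wedge q)\,w(p,s)$. In
each term, make an $SL(2)$ substitution that takes $q$ to $p$. After this, only
the part of $w$ quadratic in $s$ contributes to $\mathcal T$. Consequently, for
each constant array $X^{\mn abcd}$ symmetric in $\mu\nu$ there is a constant
array $X'$, depending linearly on $X$, such that at all normal points
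\[
X^{\mn abcd}R_{abcd}
=\pa_\alpha\pa_\beta\big(X'^{\mu\alpha\nu\beta\rho\sigma}h_{\rho\sigma}\big).
\]
Its first four indices have the pair symmetries of Section III.

The same equation holds if $X$ and $X'$ are local expressions, because their
derivatives are multiplied by $h$ or $\pa h$. Since $\Theta(0)=0$, we can write
$\Theta^\mn=X^{\mn abcd}R_{abcd}$ with $X$ polynomial in the curvature. This
gives a symmetric normal EMC for every $L$.

\subsection{Inertial complexes}

Suppose that an inertial EMC exists. Both $\tau$ and $\tau_0$ satisfy
Eq.~(\ref{flux}), so $\int_\Sigma\delta\Theta^{00}=0$. Take $A_{ij}=E_{ij}$
constant and perturb it by $\epsilon\varphi S_{ij}$, with $\varphi$ a bump
function and $S$ arbitrary. It follows that
\begin{equation}\label{nec}
(E\cdot\pa_E-1)\,\ell_0\ \text{ is locally constant in }E .
\end{equation}
This step needs only smoothness of $L$. For a polynomial with $L(0)=0$, it says
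that $\ell_0$ is linear.

Conversely, let $\ell_0$ be linear. For $\xi=dx^0$, the tensor $\rho(\xi,S)$ has
$C=0$ and $R_{ijkl}=0$. By Eqs.~(\ref{theta00}) and (\ref{theta0i}),
$y_\nu\theta^\mn$ vanishes at $y=p_1=\dots=p_m=\xi$. By Lorentz covariance and
homogeneity, the same holds for every timelike $\xi$. Being a polynomial
identity, it then holds for every $\xi$.

For fixed $\mu$ and $S_i$, view $y_\nu\theta^\mn$ as a tensor with $2m+1$
indices. Its total symmetrization thus vanishes. Modulo the ideal generated by
the $y\wedge p_i$, the index of $y$ can be exchanged with any other index, and
these exchanges generate all permutations. Therefore
\[
y_\nu\theta^\mn=\sum_i(y\wedge p_i)_{\nu\alpha}\,v_i^{\mu\nu\alpha},
\]
where $v_i$ is antisymmetric in $\nu\alpha$, linear in $p_i$, and quadratic in
the other $p_j$.

Average $2\sum_iv_i$ over permutations of the pairs $(p_i,S_i)$. The result is
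the symbol of a superpotential $V^{\mu\nu\alpha}=V^{\mu[\nu\alpha]}$ of the form
$\pa h\,(\pa\pa h)^{m-1}$. In the symbol of $\pa_\alpha V^{\mu\nu\alpha}$, the
part that is quadratic in every $p_i$ is $\theta^\mn$. All other terms are linear
in some $p_i$. Hence $\pa_\alpha V^{\mu\nu\alpha}\doteq\Theta_m^\mn$, which gives
an inertial EMC.

\subsection{Symmetric inertial complexes}

Put $\theta=y_\mu y_\nu\theta^\mn$. We first show that a symmetric conserved
$\sigma\doteq\Theta$ without explicit $x$ exists if and only if $\theta\in J$ for
all $m$ and all $S_i$.

Suppose that $\sigma$ exists. Contract its $m$th symbol with $y_\mu y_\nu$ and
call the result $\hat\sigma$. Conservation says $K\cdot\pa_y\hat\sigma=0$. Use
$y,K,p_2,\dots,p_m$ as variables. The coefficient of a monomial in
$p_2,\dots,p_m$ is a polynomial in $(y,K)$ that is quadratic in $y$ and is
annihilated by $K\cdot\pa_y$. Its part of degree $a$ in $K$, if nonzero, is a
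$GL(2)$ highest weight vector of shape $(a,2)$ with $a\ge2$. It therefore lies in
$J$, and so does $\hat\sigma$. Since $\sigma\doteq\Theta$, the part of
$\hat\sigma$ that is quadratic in every $p_i$ is $\theta$. The ideal $J$ is graded
by the degree in each covector, so $\theta\in J$.

Conversely, if $\theta\in J$, then Lemma 1 gives
\[
\theta=\sum_{i,j}(y\wedge p_i)_{\mu\alpha}(y\wedge p_j)_{\nu\beta}\,
w_{ij}^{\mu\alpha\nu\beta},\qquad w_{ij}=w_{ji}.
\]
We may assume that $w_{ij}$ has the pair symmetries of Section III and is linear
in each $S_k$, and that $p_ip_jw_{ij}$ is quadratic in every $p_k$. Let $H$ be
the differential polynomial whose symbol is the permutation average of
$4\sum_{i\le j}w_{ij}$. Its terms have the forms $h(\pa\pa h)^{m-1}$ and
$\pa h\,\pa h\,(\pa\pa h)^{m-2}$. In
$(y\wedge K)(y\wedge K)\sum_{i\le j}w_{ij}$, the part quadratic in every $p_k$ is
$\theta$. All other terms have degree at most one in some $p_k$. Hence
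\begin{equation}\label{Hprop}
\pa\pa H\doteq\Theta_m,\qquad H\doteq0,\qquad\pa H\doteq0 .
\end{equation}

It remains to express the condition $\theta\in J$ in terms of $L$. We apply
Lemma 2. By permutation symmetry we may take $I=\{1,\dots,b\}$, and as before we
may take $\xi=dx^0$. Assume inductively that Eq.~(\ref{hook}) holds for smaller
subsets. We claim that it is enough to test it on spatial $u_k$ and $S_k$.

If some $u_k$ equals $\xi$, Euler's theorem turns $\theta_I$ into a sum of
expressions with smaller subsets. Next let $S_i=\xi\odot a$, where $\odot$ is the
symmetric product and $a$ is any covector. We have $\rho(p,p\odot a)=0$ for all
$p$. For $i\notin I$ this gives $\theta_I=0$. For $i\in I$ we differentiate it to
find
\[
(u\cdot\pa_p)\rho(p,\xi\odot a)\big|_{p=\xi}=-\rho(\xi,u\odot a),
\]
which again reduces $\theta_I$ to smaller subsets. This proves the claim.

For spatial $u$ and $S$, the tensor $\rho(\xi,S)$ has only the components
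$E=-S/2$, and $(u\cdot\pa_p)\rho(p,S)|_{p=\xi}$ has only the components
$C=\frac12u\wedge S$. By Eq.~(\ref{theta00}), $\theta_I$ is then a nonzero
multiple of the polarization in $E$ of the part of $(E\cdot\pa_E-1)\ell_b$ of
degree $m-b$. So $\theta\in J$ for all $m$ exactly when
$(E\cdot\pa_E-1)\ell_b=0$ for all $b$.

Finally, each construction in Sections VI\,C--E solves a Lorentz equivariant
linear equation between finite dimensional representations. These are completely
reducible, so the solutions can be chosen covariant. Restoring the constant term
of $L$, we arrive at the classification.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $L$ be a polynomial in the Riemann
tensor, in dimension $n\ge3$.}
\begin{itemize}
\item[(a)] \emph{A symmetric normal EMC always exists.}
\item[(b)] \emph{An inertial EMC exists if and only if $\ell_0$ is affine in $E$.}
\item[(c)] \emph{A symmetric inertial EMC without explicit dependence on the
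coordinates exists if and only if $\ell_0$ is affine and
$\ell_1,\dots,\ell_{n-1}$ are homogeneous linear (possibly zero) in $E$.}
\end{itemize}
\emph{In each case the EMC can be chosen Poincar\'e covariant.}

\section{Energy-momentum complexes of some metrics and models}

\subsection{Constant curvature and isolated systems in $f(R)$ gravity}

Take $n=4$ and a metric with constant $R=R_0\neq0$. Restrict $f$ to an interval
around $R_0$ that excludes $0$, and choose $U_0=U(R_0)$. Equation (\ref{emc})
becomes
\begin{equation}
\tau^\mn=f'(R_0)\,\tau_{LL}^\mn+\frac{R_0f'(R_0)-f(R_0)}{2\kappa^2}\,\eta^\mn .
\end{equation}
Up to sign conventions, this agrees at inertial points with the complex of
\cite{mpvv}. Unlike that complex, it is symmetric and independent of the choice
of origin.

For the Schwarzschild-de Sitter solution we have
$-g_{00}=B=1-2GM/r-\Lambda r^2/3$ and $R_0=4\Lambda$. The vacuum condition
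$R_0f'(R_0)=2f(R_0)$ gives $U_0=\Lambda f'(R_0)$. In the Cartesian form of the
static coordinates, the flux of the Landau-Lifshitz superpotential through a
sphere is $r(1-B)/2GB$. The constant term adds $-f'(R_0)\Lambda r^3/6G$. The
energy inside the sphere is therefore
\begin{equation}
E_{EMC}(r)=f'(R_0)\left[M+\frac{r(1-B)^2}{2GB}\right].
\end{equation}

For an isolated system, let $f$ be smooth near $0$ with $f(0)=0$, and let
$\pa^kh=O(r^{-1-k})$ for $k\le3$. Then $F-f'(0)$ and $\psi$ are $O(r^{-3})$, and
their first derivatives are $O(r^{-4})$. They do not contribute to the flux at
infinity. The total four-momentum of Eq.~(\ref{emc}) is thus $f'(0)$ times the
Landau-Lifshitz one.

\subsection{Polynomial Lagrangians}

Condition (b) can be solved explicitly. Put $e_k=\tr E^k$, and let $r_k$ be the
trace of the $k$th power of $R^\mu{}_\nu$, so that $r_1=R$. The rotation
invariant polynomials in $E$ are freely generated by $e_1,\dots,e_{n-1}$. On the
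slices of Section IV, Eq.~(\ref{ricci}) gives
\[
r_k=(-1)^k(e_1^k+e_k).
\]
This change of variables is triangular, so $\ell_0$ is a unique polynomial in
$r_1,\dots,r_{n-1}$. Therefore \emph{every polynomial Lagrangian splits uniquely
as}
\begin{equation}\label{split}
L=\hat L+\Phi(r_1,\dots,r_{n-1}),
\end{equation}
\emph{where $\hat L$ admits an inertial EMC and the polynomial $\Phi$ contains
neither the monomial $1$ nor the monomial $r_1$.} The obstruction is exactly
$\Phi$. As $\Phi$ is at least quadratic in the Ricci tensor, $L$ and $\hat L$ have
the same Ricci-flat solutions.

On the same slices $R_{abcd}R^{abcd}=4e_2$. For this term, $\hat L$ is the
Gauss-Bonnet invariant $\cG=R_{abcd}R^{abcd}-4r_2+R^2$. Similarly,
$R^{ab}{}_{cd}R^{cd}{}_{ef}R^{ef}{}_{ab}=-8e_3$, so the theory
\begin{equation}\label{cubic}
L=R+\alpha\big(R^{ab}{}_{cd}R^{cd}{}_{ef}R^{ef}{}_{ab}
-8R^a{}_bR^b{}_cR^c{}_a+R^3\big)
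\end{equation}
satisfies (b). Time reflection sends $C$ to $-C$, so $\ell_1=\ell_3=0$. By its
degree, $\ell_2$ is linear in $E$, and $\ell_b=0$ for $b>3$. Hence
Eq.~(\ref{cubic}) has a symmetric inertial EMC in every dimension.

Condition (c) is strictly stronger than (b). In $n=4$, take
$L=R+\alpha({}^*\!RR)^2$ with $\alpha\neq0$, where ${}^*\!RR$ is the Pontryagin
density. When $R_{ijkl}=0$, this density is a nonzero multiple of
$\varepsilon^{ijk}E_{il}C_{jkl}$. So $\ell_0$ is linear, while
\[
\ell_2\propto(u_1\times u_2)\cdot(w_1\times w_2),\qquad
w_a^j=\varepsilon^{ijk}(ES_a)_{ik}.
\]
This is quadratic in $E$. It is nonzero for $E=\mathrm{diag}(1,0,0)$,
$S_1=dx^1\odot dx^2$, $S_2=dx^1\odot dx^3$, $u_1=dx^2$ and $u_2=dx^3$. The theory
thus has an inertial EMC, but no symmetric inertial EMC that is translation
invariant.

\subsection{$f(R,\cG)$ gravity}

Let $f(R,\cG)$ be smooth on an open rectangle that meets $\cG=0$. It need not be
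a polynomial. We show that \emph{an inertial EMC exists if and only if $f(R,0)$
is affine, and that it can then be chosen symmetric and Poincar\'e covariant.}

Since $\ell_0=f(-2\tr E,0)$, Eq.~(\ref{nec}) gives $R\,\pa_R^2f(R,0)=0$. This
proves necessity.

For sufficiency, write $f=f(R,0)+\cG\phi$ with $\phi$ smooth. The affine part is
covered by Theorem 1. For the remainder, Eq.~(\ref{theta}) gives
\[
\Theta^\mn[\cG\phi]=\phi\,\Theta^\mn[\cG]+X^\mn\cG,\qquad
X^\mn=2\frac{\pa\phi}{\pa R_{\mu\alpha\nu\beta}}R_{\alpha\beta}.
\]
The quadratic symbol of $\cG$ is proportional to
\[
\delta^{abcd}_{efgh}\,(p_1\wedge p_2)_{ab}(p_1\wedge p_2)^{ef}\,
(S_1)_c^g\,(S_2)_d^h ,
\]
which lies in $J$. Lemma 2 then shows that all the $\ell_b$ of $\cG$ vanish. By
Section VI\,E, both $\Theta[\cG]$ and $X^\mn\cG$ with constant $X$ are represented
by superpotentials as in Eq.~(\ref{Hprop}). Because $H\doteq0$ and
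$\pa H\doteq0$, we have $\pa\pa(\phi H)\doteq\phi\,\pa\pa H$ for any local
expression $\phi$. We may therefore restore the variable coefficients $\phi$ and
$X^\mn$, which completes the proof.

\section{Conclusions and Discussion}

We have determined how far the Landau-Lifshitz prescription extends beyond GR for
Lagrangians built from the curvature. In $f(R)$ gravity, the term left over in
\cite{mpvv} can be written as a divergence at the origin of normal coordinates,
for every $f$ and every metric. The result is the symmetric complex (\ref{emc}).
In general inertial coordinates it cannot be removed. The reason is
Eq.~(\ref{energy}): on a flat slice every pseudotensor must carry the potential
energy of the scalaron, although the connection vanishes on the whole slice.

For polynomial curvature Lagrangians, the same test is sufficient as well as
necessary, and the only obstruction is a function of the traces of powers of the
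Ricci tensor. Higher order field equations are in themselves no obstacle, as the
$R+f(\cG)$ models show. A local conservation law for angular momentum in the
usual symmetric form requires the further conditions of Theorem 2(c).

Our complexes are not unique. Like Weinberg's, they involve the Minkowski metric
of the coordinate system. We have not determined when this can be avoided, nor
whether explicit dependence on the coordinates would relax condition (c).
Lagrangians containing derivatives of the curvature are also left open. For them
Eq.~(\ref{flux}) still gives a necessary condition, and it would be interesting
to know whether it remains sufficient.

\end{document}
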